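\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\uR}{\underline{\mathbf{R}}}
\newcommand{\ot}{\otimes}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Higher Kronecker powers]{Border rank of higher Kronecker powers of the little Coppersmith--Winograd tensor}
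\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $N$-th Kronecker power of the little Coppersmith--Winograd tensor $T_{cw,q}$ has border rank exactly $(q+2)^N$, for every $N$ and every $q\ge (N+2)^2$. Exact values were previously known only for $N\le 3$.

For fixed $q$, we prove the lower bound $(2-3(q+1)/N)(q+1)^N$. For $q=2$, the case that could lead to a proof that the exponent of matrix multiplication is two, we prove the lower bound $(55/27-o(1))3^N$. No linear flattening can certify a bound of this size.
\end{abstract}

\maketitle

\section{Introduction}

The exponent $\omega$ of matrix multiplication is the infimum of the numbers $\tau$ for which $O(n^\tau)$ operations suffice to multiply $n\times n$ matrices. For more than three decades the best upper bounds on $\omega$ came from Strassen's laser method, whose input is a border rank bound for an auxiliary tensor or for one of its Kronecker powers. The recent bound $\omega\le 9/4$ \cite{OAI} was obtained by other means, but one of the original auxiliary tensors remains a candidate for proving $\omega=2$. This paper concerns the powers of that tensor and of the family to which it belongs.

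\subsection{Definitions}
All vector spaces are complex. The \emph{border rank} $\uR(T)$ of $T\in A\ot B\ot C$ is the least $r$ for which $T$ is a limit of sums of $r$ tensors of the form $a\ot b\ot c$. For $\alpha\in A^*$, we write $T(\alpha):B^*\to C$ for the contraction. The \emph{Kronecker power} $T^{\boxtimes N}$ is $T^{\ot N}$, viewed in $A^{\ot N}\ot B^{\ot N}\ot C^{\ot N}$. It satisfies $\uR(T^{\boxtimes N})\le \uR(T)^N$.

\subsection{The laser method and the little Coppersmith--Winograd tensor}
For $q\ge2$, let
\[
T_{cw,q}=\sum_{j=1}^q (a_0\ot b_j\ot c_j+a_j\ot b_0\ot c_j+a_j\ot b_j\ot c_0)\in(\CC^{q+1})^{\ot3}.
\]
Coppersmith and Winograd \cite{CW} showed that $\uR(T_{cw,q})\le q+2$. Hence
\begin{equation}\label{eq:trivial}
(q+1)^N\le \uR(T_{cw,q}^{\boxtimes N})\le (q+2)^N .
\end{equation}
Their method gives
\begin{equation}\label{eq:laser}
\omega\le\log_q\Bigl(\tfrac4{27}\,\uR(T_{cw,q}^{\boxtimes N})^{3/N}\Bigr)\qquad\text{for all }N.
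\end{equation}
In particular, $\uR(T_{cw,2}^{\boxtimes N})=3^{N+o(N)}$ would imply $\omega=2$. Answering a question of Bl\"aser, Conner, Gesmundo, Landsberg and Ventura proved the following.

\begin{theorem}[\cite{CGLV}]\label{thm:old}
The upper bound in \eqref{eq:trivial} is attained for $N=2$, $q\ge3$, and for $N=3$, $q\ge5$. For $N\ge3$, the border rank of $T_{cw,q}^{\boxtimes N}$ is at least $(q+2)^3(q+1)^{N-3}$ if $q\ge5$, at least $(q+2)^2(q+1)^{N-2}$ if $q=3,4$, and at least $15\cdot 3^{N-2}$ if $q=2$.
\end{theorem}

Conner, Huang and Landsberg \cite{CHL} then showed that $\uR(T_{cw,2}^{\boxtimes2})=16$. Kawabe \cite{Kaw} proposed $(q+2)^N$ as the value for $N\ge4$, and left the proof open. This cannot hold without a condition relating $q$ and $N$: for each fixed $q$, the upper bound in \eqref{eq:trivial} is strict when $N$ is large. See Alman and Li \cite{AL}, who make a theorem of Strassen quantitative and obtain $\uR(T_{cw,2}^{\boxtimes N})<3.931^N$ for large $N$. To our knowledge, no exact value was known for any $N\ge4$, and in that range the lower bounds of Theorem \ref{thm:old} were the best available.

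\subsection{Main results}
Our main theorem extends the equalities of Theorem \ref{thm:old} to all powers.

\begin{theorem}\label{thm:exact}
For all $N\ge1$ and all $q\ge (N+2)^2$, one has $\uR(T_{cw,q}^{\boxtimes N})=(q+2)^N$.
\end{theorem}

The lower bounds in Theorem \ref{thm:old} exceed $(q+1)^N$ by a factor that does not grow with $N$, is at most $5/3$, and tends to $1$ as $q\to\infty$. The next result replaces it by a factor tending to $2$, for every $q$.

\begin{theorem}\label{thm:all}
For all $q\ge2$ and $N,p\ge1$,
\[
\uR(T_{cw,q}^{\boxtimes N})\ \ge\ (q+1)^N+\frac{p}{p+1}\sum_{k\ge p}\binom Nk2^k(q-1)^{N-k}.
\]
In particular, $\uR(T_{cw,q}^{\boxtimes N})\ge\bigl(2-\frac{3(q+1)}N\bigr)(q+1)^N$.
\end{theorem}

For $p=1$ the bound is $\frac32(q+1)^N-\frac12(q-1)^N$. Together with \eqref{eq:trivial}, this determines $\uR(T_{cw,q}^{\boxtimes N})-(q+1)^N$ up to a factor $1+o(1)$ whenever $N=o(q)$.

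Lovitz \cite{Lov} proved that linear flattenings cannot certify border rank greater than $2m-1$ in $(\CC^m)^{\ot3}$. So the factor $2$ is the limit of that method. For $q=2$ we go past it.

\begin{theorem}\label{thm:two}
One has $\displaystyle\liminf_{N\to\infty}\ \uR(T_{cw,2}^{\boxtimes N})/3^N\ge 55/27$.
\end{theorem}

These theorems are proved in Sections \ref{sec:exact}, \ref{sec:all} and \ref{sec:two}, without computer calculations. They do not settle the cubes for $q\le4$, and they do not improve the lower bound $q+1$ on the asymptotic rank of $T_{cw,q}$.

\subsection{Brief history of the methods}
Strassen \cite{Str} bounded border rank by the rank of a commutator. The Koszul flattenings of Landsberg and Ottaviani \cite{LO} extend his equations, and they are the tool used in \cite{CGLV}. For Theorem \ref{thm:exact} we instead give Strassen's equations matrix coefficients, taken from two commuting matrix algebras. Matrix blow-ups were used for border rank, in a different way, by Derksen and Makam \cite{DM}. We compute inside the algebra that Bl\"aser and Lysikov \cite{BL} used to study $T_{cw,q}$. For Theorem \ref{thm:all} we use the expression of Koszul flattenings through commutators, as in \cite{Lan}.

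Border substitution is due to \cite{BL,LM17}. Landsberg and Micha\l ek \cite{LM25} combined it with Koszul flattenings to obtain explicit tensors of border rank at least $2.02m$, and Lovitz \cite{Lov} reached $3m-o(m)$. Those tensors were designed for the purpose. Theorem \ref{thm:two} follows the same strategy for the given tensors $T_{cw,2}^{\boxtimes N}$, where we estimate the flattenings by the moment method of free probability \cite{NS}. The link between rank and the spectral mass at zero is the one exploited in \cite{HMS}.

\section{Preliminary results}

From now on $T_N=T_{cw,q}^{\boxtimes N}\in A\ot B\ot C$, and $m=(q+1)^N$ is the dimension of each factor. We write $[N]=\{1,\dots,N\}$.

\subsection{Flattenings}
Let $F=\sum_iF_i\ot\alpha_i\in\Hom(U,U')\ot A^*$. For $a\in A$ and $T\in A\ot B\ot C$, put
\[
F(a)=\sum_i\alpha_i(a)F_i,\qquad F(T)=\sum_iF_i\ot T(\alpha_i):U\ot B^*\to U'\ot C .
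\]
Suppose that $\rank F(a)\le\rho$ for all $a$. Then $\rank F(a\ot b\ot c)\le \rho$, so subadditivity and semicontinuity of matrix rank give
\begin{equation}\label{eq:flat}
\rank F(T)\le\rho\,\uR(T).
\end{equation}
A \emph{Koszul flattening} is the case $F_i=e_i\wedge{}:\Lambda^p\CC^{2p+1}\to\Lambda^{p+1}\CC^{2p+1}$ for $i=0,\dots,2p$, with arbitrary $\alpha_i$. Here one can take $\rho=\binom{2p}p$.

\subsection{The Coppersmith--Winograd algebra}\label{sec:algebra}
Let $\cR_1$ be the commutative algebra with basis $1,x_1,\dots,x_q,s$ and products $x_ix_j=\delta_{ij}s$, $x_is=s^2=0$. Put $\cR=\cR_1^{\ot N}$. It has a basis of \emph{words} $w=w_1\ot\cdots\ot w_N$ in the letters $1,x_1,\dots,x_q,s$. A position $j$ with $w_j=1$ is a \emph{hole} of $w$. The other positions form the \emph{support} of $w$.

Let $\int f$ be the coefficient of $s\ot\cdots\ot s$ in $f\in\cR$. The symmetric form $\int fg$ is nondegenerate: it pairs each word with the word obtained by exchanging $1$ and $s$. Let $V$ be the span of the words without $s$. Then $K=V^\perp$ is the span of the words with at least one hole.

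The tensor $T_N$ is the trilinear form $\int fgh$ on $V$. We therefore identify $A^*=B^*=V$ and $C=\cR/K$. The contraction $T_N(f):V\to\cR/K$ is then multiplication by $f$, followed by reduction modulo $K$. The words without holes form a basis of $\cR/K$.

\subsection{A criterion for a determinant to be nonzero}

\begin{lemma}\label{lem:det}
Let $M=(M_{yx})_{x,y\in I}$ be a square matrix of linear forms in indeterminates $t_\nu$. Give each $\nu$ a height $\hgt(\nu)$ in a totally ordered set. Suppose that for each $x\in I$ a variable $t_{\nu(x)}$ occurs in $M_{xx}$, and that every other occurrence of a variable $t_\nu$ in an entry $M_{yx}$ satisfies
\[
\hgt(\nu)>\min\{\hgt(\nu(x)),\hgt(\nu(y))\}.
\]
Then $\det M\neq0$.
\end{lemma}

\begin{proof}
Choose $\nu_0$ of least height among the $\nu(x)$, and let $I_0=\{x:\nu(x)=\nu_0\}$. By hypothesis, $t_{\nu_0}$ occurs exactly in the diagonal entries indexed by $I_0$. So the coefficient of $t_{\nu_0}^{|I_0|}$ in $\det M$ is a nonzero multiple of the principal minor on $I\setminus I_0$. That minor is nonzero by induction on $|I|$.
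\end{proof}

\section{Flattenings with matrix coefficients and exact values}\label{sec:exact}

In this section we prove Theorem \ref{thm:exact}. We first reduce it to the injectivity of one linear map, and then exhibit a nonzero maximal minor of that map.

\subsection{Strassen's equations with matrix coefficients}
Let $P,Q$ be nonempty finite sets, $U=\CC^P\ot\CC^Q$ and $d=\dim U$. Take
\[
\Phi\in\End(\CC^P)\ot V,\qquad \Psi\in\End(\CC^Q)\ot V,
\]
and regard both as elements of $\End(U)\ot V$. They act on $U\ot\cR$ by multiplication. These two actions commute, because $\cR$ is commutative and the matrix parts act on different factors of $U$. Define
\[
\Gamma_{\Phi,\Psi}:(U\ot K)^{\oplus2}\to U\ot(\cR/K),\qquad (k_1,k_2)\mapsto\Phi k_1+\Psi k_2 .
\]

\begin{proposition}\label{prop:crit}
If $\Gamma_{\Phi,\Psi}$ is injective for some $P,Q,\Phi,\Psi$, then $\uR(T_N)=(q+2)^N$.
\end{proposition}

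\begin{proof}
Injectivity is a Zariski open condition on $(\Phi,\Psi)$. Transposing the matrix parts is a linear automorphism of the space of such pairs. So we may assume that $\Gamma_{\Phi,\Psi}$ and $\Gamma_{\Phi^t,\Psi^t}$ are both injective. Write $\mathbf 1=\Id_U\ot(1\ot\cdots\ot1)$, and set
\[
F=\begin{pmatrix}0&-\Psi&\Phi\\ \Psi&0&-\mathbf 1\\ -\Phi&\mathbf 1&0\end{pmatrix}\in\End(U^{\oplus3})\ot V .
\]
For $a\in A=V^*$, the matrices $\Phi(a)$ and $\Psi(a)$ commute. Hence $F(a)$ annihilates the block column with entries $\mathbf 1(a),\Phi(a),\Psi(a)$. This gives $\rank F(a)\le2d$ when $\mathbf 1(a)\ne0$, and so for all $a$ by semicontinuity.

Let $\widehat F$ be multiplication by $F$ on $(U\ot\cR)^{\oplus3}$. Its lower right $2\times2$ block is invertible, and $(\mathbf 1,\Phi,\Psi)\widehat F=0$. Therefore
\[
\im\widehat F=\{(k_0,k_1,k_2):k_0+\Phi k_1+\Psi k_2=0\},\qquad \rank\widehat F=2d(q+2)^N .
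\]
Thus the injectivity of $\Gamma_{\Phi,\Psi}$ says that
\begin{equation}\label{eq:inj}
\im\widehat F\cap(U\ot K)^{\oplus3}=0 .
\end{equation}
Equip $(U\ot\cR)^{\oplus3}$ with the product of the standard bilinear form on $U^{\oplus 3}$ and the form $\int fg$. The adjoint of $\widehat F$ is the negative of the operator built from $(\Phi^t,\Psi^t)$, so it too satisfies \eqref{eq:inj}. Taking orthogonal complements gives
\begin{equation}\label{eq:surj}
\ker\widehat F+(U\ot V)^{\oplus3}=(U\ot\cR)^{\oplus3}.
\end{equation}
By Section \ref{sec:algebra}, $F(T_N)$ is obtained by restricting $\widehat F$ to $(U\ot V)^{\oplus 3}$ and reducing modulo $K$. Neither step lowers the rank, by \eqref{eq:surj} and \eqref{eq:inj}. So $\rank F(T_N)=2d(q+2)^N$, and we conclude by \eqref{eq:flat} and \eqref{eq:trivial}.
\end{proof}

\subsection{Construction of $\Phi$ and $\Psi$}
The idea is to make $\Gamma_{\Phi,\Psi}$ behave like a decodable encoding. The operator $\Phi$ fills the holes of a word, records their positions in $P$, and stores the previous element of $P$ in the new letters. The operator $\Psi$ does the same with $Q$. To keep the two images apart, $\Phi$ leaves a mark in the word, and $\Psi$ erases any such mark that it finds.

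Assume $q\ge(N+2)^2$. Put
\[
\cL=\{x_1,\dots,x_{N+1}\},\qquad\cH=\{x_{N+2},\dots,x_q\},\qquad h=|\cH|\ge N^2+3N+3 .
\]
For nonempty $S\subseteq[N]$, consider the words in $V$ with support $S$. Let $\cC_S$ consist of those whose letter at position $\min S$ lies in $\cL$. Let $\cC'_S$ consist of those whose letters on $S$ all lie in $\cH$. Then $|\cC_S|=(N+1)q^{|S|-1}$ and $|\cC'_S|=h^{|S|}$. Bounding by geometric series, we get
\[
\sum_{S}\frac1{|\cC_S|}\le\frac1{N+1}\Bigl(N+\frac{N^2}{2(q-N)}\Bigr)\le1,
\qquad
\sum_S\frac{N+2}{|\cC'_S|}\le\frac{(N+2)N}{h-N}\le1 .
\]
Take $|P|=(N+1)q^{N-1}$ and $|Q|=h^N$. By these two inequalities, there are pairwise disjoint subsets $P_S\subseteq P$, pairwise disjoint subsets $Q_S\subseteq Q$, and bijections
\[
\epsilon_S:P\to P_S\times\cC_S,\qquad \epsilon'_S:Q\times(\cL\cup\{1\})\to Q_S\times\cC'_S .
\]
For $\tau\in P_S$ put $i(\tau)=\min S$. For all other $\tau\in P$ put $i(\tau)=1$.

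Let $E_{\tau\sigma}$ be the matrix unit sending $\sigma$ to $\tau$. Let $a^{(i)}$ be the word with letter $a$ at position $i$ and holes elsewhere. We use three kinds of \emph{terms}.
\begin{enumerate}
\item For each $S$ and $\sigma\in P$, with $\epsilon_S(\sigma)=(\tau,u)$, the \emph{marking term} $[S,\sigma]$ is $E_{\tau\sigma}\ot u$.
\item For each $S$ and $\sigma'\in Q$, with $\epsilon'_S(\sigma',1)=(\tau',u)$, the \emph{plain term} $[S,\sigma']$ is $E_{\tau'\sigma'}\ot u$.
\item For each $S$, $\sigma'\in Q$, $a\in\cL$ and $i\notin S$, with $\epsilon'_S(\sigma',a)=(\tau',u)$, the \emph{erasing term} $[S,\sigma',a,i]$ is $E_{\tau'\sigma'}\ot u\,a^{(i)}$.
\end{enumerate}
Multiply each term $\nu$ by its own indeterminate $t_\nu$. Let $\Phi$ be the sum of the marking terms, and let $\Psi$ be the sum of the plain and erasing terms.

The \emph{degree} of a term is the size of the support of its word. The height of a term of degree $e$ is $(0,e,0)$ if it is marking, $(1,e,0)$ if it is plain, and $(1,e,1)$ if it is erasing. Heights are ordered lexicographically.

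\subsection{Proof of Theorem \ref{thm:exact}}
By Proposition \ref{prop:crit}, it suffices to find a maximal minor of $\Gamma=\Gamma_{\Phi,\Psi}$ that uses all the columns and is a nonzero polynomial in the $t_\nu$.

The columns of $\Gamma$ come in two families, the $\Phi$-columns and the $\Psi$-columns. Each family is indexed by the triples $(\sigma,\sigma',w)$, where $\sigma\in P$, $\sigma'\in Q$, and $w$ is a word with a nonempty set $S$ of holes. The rows are indexed by the triples $(\tau,\tau',w')$ in which $w'$ has no holes.

A term with word $u$ sends a column either to zero or to a single row. In the second case, the support of $u$ contains $S$. Moreover, at each position of that support outside $S$, the words $u$ and $w$ have the same letter, and this letter becomes $s$.

To each column $x=(\sigma,\sigma',w)$ we assign a term $\nu(x)$, where $i=i(\sigma)$:
\[
\nu(x)=\begin{cases}
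[S,\sigma]&\text{if $x$ is a $\Phi$-column},\\
[S,\sigma']&\text{if $x$ is a $\Psi$-column and }w_i\notin\cL,\\
[S,\sigma',w_i,i]&\text{if $x$ is a $\Psi$-column and }w_i\in\cL.
\end{cases}
\]
This term sends $x$ to a row, which we call $\iota(x)$.

\emph{The map $\iota$ is injective.} Call a row $(\tau,\tau',w')$ \emph{marked} if $w'_{i(\tau)}\in\cL$. If $x$ is a $\Phi$-column, then $\iota(x)$ is marked, by the definition of $\cC_S$. If $x$ is a $\Psi$-column, then $\iota(x)$ is unmarked. Indeed $\tau=\sigma$, holes are filled with letters of $\cH$, and a letter of $\cL$ at position $i(\sigma)$ is turned into $s$. So $\iota(x)=(\tau,\tau',w')$ determines the family of $x$.

For a $\Phi$-column, $\tau$ determines $S$. Then $\tau$ and the letters of $w'$ on $S$ determine $\sigma$, through $\epsilon_S$. Finally $\sigma'=\tau'$, and $w$ is $w'$ with holes put back on $S$.

For a $\Psi$-column, $\sigma=\tau$, and $\tau'$ determines $S$. Then $\tau'$ and the letters of $w'$ on $S$ determine a pair $(\sigma',a)$, through $\epsilon'_S$. We recover $w$ by putting back the holes on $S$ and, if $a\ne1$, the letter $a$ at position $i(\tau)$.

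\emph{The minor on the rows $\iota(x)$ is nonzero.} We apply Lemma \ref{lem:det} to $M_{yx}=\Gamma_{\iota(y),x}$. In column $x$, the variable $t_{\nu(x)}$ occurs only on the diagonal. Suppose that a term $\nu\ne\nu(x)$ sends $x=(\sigma,\sigma',w)$ to $\iota(y)$. Put $i=i(\sigma)$. There are four cases.
\begin{enumerate}
\item[(a)] $x$ is a $\Phi$-column. Then $\nu=[S',\sigma]$ with $S'\supsetneq S$, so $\hgt(\nu)>\hgt(\nu(x))$.
\item[(b)] $x$ is a $\Psi$-column and $y$ is a $\Phi$-column. Then $\nu(y)$ is a marking term and $\nu$ is not, so $\hgt(\nu)>\hgt(\nu(y))$.
\item[(c)] Both are $\Psi$-columns and $w_i\notin\cL$. The term $\nu$ has degree at least $|S|$. The only plain term of degree $|S|$ that does not kill $x$ is $\nu(x)$. So $\hgt(\nu)>\hgt(\nu(x))$.
\item[(d)] Both are $\Psi$-columns and $w_i=a\in\cL$. The row $\iota(y)$ is unmarked and has first entry $\sigma$. Hence $\nu$ changes the letter at position $i$, so its word has the letter $a$ there. Since $a\notin\cH$, this forces $\nu=[S',\sigma',a,i]$ for some $S'$ with $S'\cup\{i\}\supseteq S$. As $i\notin S$ and $\nu\neq\nu(x)$, we have $S'\supsetneq S$. So $\hgt(\nu)>\hgt(\nu(x))$.
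\end{enumerate}
Thus $\det M\ne0$, and $\Gamma$ is injective for general values of the $t_\nu$. \qed

\subsection{The range of the criterion}
No choice of $\Phi$ and $\Psi$ can improve the order of magnitude in Theorem \ref{thm:exact}.

\begin{proposition}
Let $N=4k$. If some $\Gamma_{\Phi,\Psi}$ is injective, then $q\ge k^2-2$.
\end{proposition}

\begin{proof}
Comparing dimensions gives $(1+\frac1{q+1})^N\le\frac32$, so $q\ge2k$. Split the positions into two halves, and fix $t_1+t_2=2k$. Let $Y_j$ be the span of the words on the $j$-th half with $t_j$ letters $s$ and exactly one hole. Let $W_j$ be the analogous span with no hole. Tensor $Y_1,W_1$ with $\CC^P$, and $Y_2,W_2$ with $\CC^Q$. Since $q\ge 2k$, we have $\dim Y_j\le\dim W_j$.

Modulo the words with more than $2k$ letters $s$, the map $\Gamma_{\Phi,\Psi}$ restricts to a map of the form
\[
(\phi\ot\Id,\ \Id\ot\psi):(Y_1\ot W_2)\oplus(W_1\ot Y_2)\to W_1\ot W_2 .
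\]
Its kernel has dimension
\[
\dim\ker\phi\cdot\dim W_2+\dim W_1\cdot\dim\ker\psi+\rank\phi\cdot\rank\psi\ \ge\ \dim Y_1\cdot\dim Y_2 .
\]
The map $\Gamma_{\Phi,\Psi}$ embeds the direct sum of these kernels, over all $(t_1,t_2)$, into $U$ tensored with the span of the words with no hole and more than $2k$ letters $s$. Dividing by $d$, we obtain
\[
(2k)^2\binom{4k-2}{2k}q^{2k-2}\le\binom{4k}{2k+1}q^{2k-1}\frac q{q-1}.
\]
Since $4\binom{4k-2}{2k}\ge\binom{4k}{2k+1}$, it follows that $k^2\le q^2/(q-1)\le q+2$.
\end{proof}

\begin{problem}
Is there a constant $c$ such that $\uR(T_{cw,q}^{\boxtimes N})=(q+2)^N$ whenever $q\ge cN$?
\end{problem}

\section{Koszul flattenings and lower bounds for all powers}\label{sec:all}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $\alpha_0,\dots,\alpha_q$ be the basis dual to $a_0,\dots,a_q$. The matrix $M_0=T_{cw,q}(\alpha_0+\alpha_1)$ is invertible. In terms of matrix units indexed by $0,\dots,q$, put
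\[
X=M_0^{-1}T_{cw,q}(\alpha_1)=E_{00}-E_{01}+E_{11},\qquad Y=M_0^{-1}T_{cw,q}(\alpha_2)=E_{12}-E_{02}+E_{20}.
\]
Then $[X,Y]=-2E_{02}+E_{12}-E_{20}+E_{21}$. This matrix is diagonalizable. Its eigenvalues are $\sqrt3$ and $-\sqrt3$, each simple, and $0$, with multiplicity $q-1$.

After multiplication by $(M_0^{\ot N})^{-1}$, the space $T_N(A^*)$ contains the identity. It also contains the operators $X^{(j)}$ and $Y^{(j)}$, which act as $X$ and $Y$ on the $j$-th factor. Write $\CC^{2p+1}=\CC e_0\oplus E$, choose general vectors $u_j,v_j\in E$, and set
\[
\xi=\sum_{j=1}^N\bigl((u_j\wedge{})\ot X^{(j)}+(v_j\wedge{})\ot Y^{(j)}\bigr).
\]
Then $(e_0\wedge{})\ot\Id+\xi$ is a Koszul flattening of $T_N$. For $z\in\Lambda^pE\ot\CC^m$ and $z'\in\Lambda^{p-1}E\ot\CC^m$, it sends $z+e_0\wedge z'$ to $e_0\wedge(z-\xi z')+\xi z$. Its rank is therefore $\binom{2p}pm$ plus the rank of
\[
\xi^2=\sum_{j=1}^N(u_j\wedge v_j\wedge{})\ot[X,Y]^{(j)}:\ \Lambda^{p-1}E\ot\CC^m\to\Lambda^{p+1}E\ot\CC^m .
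\]
The terms involving two different positions have cancelled, because operators at different positions commute.

Use the product eigenbasis of the operators $[X,Y]^{(j)}$. Exactly $\binom Nk2^k(q-1)^{N-k}$ of its vectors have $k$ nonzero eigenvalues. On the block of such a vector, $\xi^2$ is exterior multiplication by a sum of $k$ of the forms $\pm\sqrt3\,u_j\wedge v_j$. If $k\ge p$, this $2$-form is nondegenerate, since the $u_j,v_j$ are general. Multiplication by it is then an isomorphism $\Lambda^{p-1}E\to\Lambda^{p+1}E$, by the linear Lefschetz theorem. The first claim now follows from \eqref{eq:flat}, as $\binom{2p}{p-1}/\binom{2p}p=p/(p+1)$.

For the second claim, note that the sum in the theorem equals $m\Pr[\kappa\ge p]$, where $\kappa$ is binomial with $N$ trials and mean $\mu=2N/(q+1)$. Take $p=\lceil\mu/2\rceil$. Chebyshev's inequality gives $\Pr[\kappa<p]\le4/\mu$, and $1/(p+1)\le2/\mu$. So $\uR(T_N)\ge(2-6/\mu)m$.
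\end{proof}

\begin{remark}
For $q=2$, inequality \eqref{eq:laser} improves on $\omega\le9/4$ only if $\uR(T_N)<2^{N/12}3^N$. The earlier bounds exclude this for $N\le8$. With $p=4$, Theorem \ref{thm:all} gives $\uR(T_9)\ge34762$ and $\uR(T_{10})\ge105360$, which excludes $N=9$ and $N=10$.
\end{remark}

\section{Powers of $T_{cw,2}$ beyond the flattening barrier}\label{sec:two}

In this section $q=2$, $m=3^N$ and $N\ge2$. The tensor $T_{cw,2}$ corresponds to the cubic $z_0(z_1^2+z_2^2)$, which is a product of three independent linear forms. This gives the following description of $T_N$ in suitable bases.

Let $\Omega=\{0,1,2\}^N$. Write $b\sim c$ if $b,c\in\Omega$ differ in every coordinate. In that case let $b*c$ be the unique element that differs from both in every coordinate. The slices of $T_N$ are the symmetric $\Omega\times\Omega$ matrices $J_a$, for $a\in\Omega$, where $(J_a)_{bc}=1$ if $b\sim c$ and $b*c=a$, and the other entries vanish. For $D\subseteq\Omega$, let $T_N|_D$ be the tensor with slices $J_a$, $a\in D$. Put
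\[
w_{bc}=2^{-N}\sum_{a\in D}(J_a)_{bc}.
\]
The matrix $w$ is symmetric and its row sums are at most $1$.

We will remove $m/9$ slices by border substitution, and show that the remaining slices still give a Koszul bound close to $\frac{26}{27}\cdot2m$.

\subsection{Border substitution}

\begin{lemma}\label{lem:subst}
There is a set $D\subseteq\Omega$ with $|D|=8m/9$ such that $\uR(T_N)\ge m/9+\uR(T_N|_D)$.
\end{lemma}

\begin{proof}
Border substitution \cite{BL,LM17} states the following; a short proof is in \cite[\S2]{Lov}. If $\alpha\mapsto T(\alpha)$ is injective and $k<\dim A$, then some subspace $W\subseteq A^*$ of codimension $k$ satisfies $\uR(T|_W)\le\uR(T)-k$.

Apply this to $T_N$ with $k=m/9$. The subspaces $W$ with this property form a nonempty closed subset of a Grassmannian. It is stable under the torus $\{(t_0,t_1,t_2):t_0t_1t_2=1\}^N$, which acts diagonally on all three factors and fixes $T_N$. By Borel's fixed point theorem, some such $W$ is fixed by the torus. The weights on $A^*$ are distinct, so this $W$ is a coordinate subspace.
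\end{proof}

\subsection{Fractional matchings}
A \emph{fractional matching} for $D$ is a real matrix $f$ with $0\le f_{bc}\le2w_{bc}$ whose row and column sums are at most $1$. Its \emph{size} is $\sum_{b,c}f_{bc}$.

\begin{lemma}\label{lem:match}
If $|D|=8m/9$, then there is a fractional matching for $D$ of size at least $26m/27$.
\end{lemma}

\begin{proof}
By the max-flow min-cut theorem, we must show that for all $I,I'\subseteq\Omega$,
\[
\Delta:=\frac1m\Bigl(|I|+|I'|-m-2\sum_{b\in I,\,c\in I'}w_{bc}\Bigr)\le\frac1{27}.
\]
This is clear if both sets have fewer than $m/2$ elements. By symmetry, we may assume that $v=1-|I'|/m\le1/2$.

Let $g$ be the sum of the indicator functions of $\Omega\setminus I'$ and $\Omega\setminus D$. Let $\Pi g(b)=2^{-N}\sum_{c\sim b}g(c)$. The map $c\mapsto b*c$ permutes the neighbours of $b$. Hence $\Pi g(b)$ is the proportion of $c\sim b$ with $c\notin I'$, plus the proportion with $b*c\notin D$. This gives $\Pi g(b)\ge1-\sum_{c\in I'}w_{bc}\ge0$, and so
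\[
(\Pi g(b))^2\ge1-2\sum_{c\in I'}w_{bc}.
\]
Summing over $b\in I$ gives $\Delta\le\|\Pi g\|^2-v$, where the norm is taken for the uniform probability measure on $\Omega$.

The operator $\Pi$ is symmetric and fixes the constants. On their orthogonal complement its eigenvalues are $(-1/2)^k$ with $k\ge1$. Therefore $\|\Pi g\|^2\le\frac34(\mathbb Eg)^2+\frac14\|g\|^2$, and
\[
\Delta\le\tfrac34\bigl(v+\tfrac19\bigr)^2+\tfrac14\bigl(v+\tfrac19+2\min\{v,\tfrac19\}\bigr)-v .
\]
The right side is convex on $[0,\frac19]$ and on $[\frac19,\frac12]$. Its values at $0,\frac19,\frac12$ are $\frac1{27},\frac1{27},-\frac5{432}$.
\end{proof}

\subsection{From matchings to Koszul flattenings}
For $b\in\Omega$, consider the rooted tree whose vertices are the finite sequences in $\Omega$ starting with $b$. Join a sequence ending in $c$ to its extension by $c'$ with an edge of weight $\sqrt{w_{cc'}}$. The weighted adjacency operator has the form $L+L^*$, where $L$ extends sequences by one step and $\|L\|\le1$. Its spectral measure $\mu_b$ at the root is a symmetric probability measure on $[-2,2]$. Put $\bar\mu=\frac1m\sum_b\mu_b$.

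We first show that a large matching leaves little mass near zero.

\begin{lemma}\label{lem:mass}
Suppose there is a fractional matching $f$ for $D$ of size $\theta m$. Let $0<\delta<1$ and $\ell=\ln(1/\delta)$. Then
\[
\int\frac{\delta^2}{t^2+\delta^2}\,d\bar\mu(t)\le1-\theta+\frac2\ell .
\]
\end{lemma}

\begin{proof}
Let $G_b(z)=\int(z-t)^{-1}d\mu_b(t)$. Deleting the root leaves one copy of the tree of $c$ for each $c\in\Omega$. So the Schur complement formula gives $G_b(z)^{-1}=z-\sum_cw_{bc}G_c(z)$. By symmetry of $\mu_b$, we have $G_b(i\delta)=-i\lambda_b$, where
\[
\lambda_b=\int\frac{\delta}{t^2+\delta^2}\,d\mu_b(t)\in(0,1/\delta].
\]
Hence
\begin{equation}\label{eq:qve}
\delta\lambda_b+\sum_cw_{bc}\lambda_b\lambda_c=1\qquad\text{for all }b.
\end{equation}

We estimate $\Sigma=2\sum_b\ln\lambda_b$ in two ways. Let $r_b$ and $r'_b$ be the row and column sums of $f$. Then
\[
\Sigma=\sum_{b,c}f_{bc}\ln(\lambda_b\lambda_c)+\sum_b(2-r_b-r'_b)\ln\lambda_b\le2m+2(1-\theta)m\ell .
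\]
Here we used $\ln z\le z$, $f\le2w$, \eqref{eq:qve}, and $\ln\lambda_b\le\ell$. On the other hand, \eqref{eq:qve}, the symmetry of $w$ and the inequality $z\ln z\ge-1/e$ give
\[
\Sigma=\sum_{b,c}w_{bc}\lambda_b\lambda_c\ln(\lambda_b\lambda_c)+2\sum_b\delta\lambda_b\bigl(\ln(\delta\lambda_b)+\ell\bigr)\ge-\frac{3m}e+2\ell\sum_b\delta\lambda_b .
\]
The integral in the statement equals $\frac1m\sum_b\delta\lambda_b$, so the lemma follows by comparing the two estimates.
\end{proof}

Now fix $p\ge1$. Let $\gamma_{i,a}$ be independent standard complex Gaussian variables, and put
\[
Z=\frac1{\sqrt{(p+1)2^N}}\sum_{i=0}^{2p}\sum_{a\in D}\gamma_{i,a}\,(e_i\wedge{})\ot J_a .
\]
This is a random Koszul flattening of $T_N|_D$. It is a square matrix of size $n=\binom{2p+1}pm$.

\begin{lemma}\label{lem:moments}
For fixed $p$ and $k$, one has $\frac1n\mathbb E\tr(Z^*Z)^k=\int t^{2k}d\bar\mu+o(1)$ as $N\to\infty$, uniformly in $D$.
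\end{lemma}

\begin{proof}
By Wick's formula, $\mathbb E\tr(Z^*Z)^k=\sum_\pi\kappa_\pi\tau_\pi$. The sum runs over the pairings $\pi$ of the $2k$ factors that match each $Z$ with a $Z^*$; these include all noncrossing pairings. The number $\kappa_\pi$ is the contribution of the exterior algebra, including the factor $(p+1)^{-k}$. It does not depend on $N$ or $D$. The other factor is
\[
\tau_\pi=2^{-kN}\sum\tr(J_{a_1}\cdots J_{a_{2k}}),
\]
summed over the tuples in $D^{2k}$ that are constant on the pairs of $\pi$.

\emph{Noncrossing pairings.} We have $\sum_i(e_i\wedge{})^*(e_i\wedge{})=p+1$ on $\Lambda^p\CC^{2p+1}$, and $\sum_i(e_i\wedge{})(e_i\wedge{})^*=p+1$ on $\Lambda^{p+1}\CC^{2p+1}$. Removing adjacent pairs one at a time gives $\kappa_\pi=\binom{2p+1}p$.

Define vectors $y_\pi\in\mathbb R^\Omega$ recursively, starting from $y_\emptyset=1$. If the first pair of $\pi$ encloses $\pi'$ and is followed by $\pi''$, put $y_\pi(b)=(wy_{\pi'})(b)\,y_{\pi''}(b)$. The identity
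\[
2^{-N}\sum_{a\in D}J_a\diag(y)J_a=\diag(wy)
\]
gives $\tau_\pi=\sum_by_\pi(b)$, by induction. Splitting a closed walk in the tree at its first return to the root gives $\int t^{2k}d\mu_b=\sum_\pi y_\pi(b)$, summed over noncrossing $\pi$. So the noncrossing pairings contribute exactly $n\int t^{2k}d\bar\mu$.

\emph{Crossing pairings.} The $J_a$ have nonnegative entries, so enlarging $D$ to $\Omega$ can only increase $\tau_\pi$. For $D=\Omega$ the sum factors over the $N$ coordinates. Thus $0\le\tau_\pi\le(2^{-k}c_\pi)^N$, where $c_\pi$ counts the closed walks of length $2k$ on a triangle in which paired steps use the same edge.

Such a walk is determined by its starting vertex and by a binary choice at the first step of each pair. We claim that at least one of these $3\cdot2^k$ choices yields no walk. Call a step \emph{open} from the time it is taken until its partner is taken. Since $\pi$ has a crossing, there is a first step $j$ that closes a step $i$ other than the most recent open one. Before step $j$, closing steps simply backtrack. So the current vertex is the end of the walk formed by the open steps, and in that walk step $i$ is followed by at least one more step. Choose those later steps so as to end at the vertex opposite the edge of step $i$. Then step $j$ cannot use that edge, which proves the claim.

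Hence $c_\pi\le3\cdot2^k-1$, and $\tau_\pi/m\le\bigl(1-\frac1{3\cdot2^k}\bigr)^N\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
Fix $p\ge1$ and $\eta>0$. Choose $0<\delta<1$ with $2/\ln(1/\delta)\le\eta$. By the Weierstrass approximation theorem, there is a real polynomial $\varphi$ with $\varphi(0)=1$ and
\[
\varphi(t^2)^2\le\frac{\delta^2}{t^2+\delta^2}+\eta\qquad\text{for }|t|\le2 .
\]
Neither $\delta$ nor $\varphi$ depends on $N$.

Take $D$ as in Lemma \ref{lem:subst}. Since $\varphi(0)=1$, we have $\dim\ker Z\le\tr\varphi(Z^*Z)^2$. For large $N$, Lemmas \ref{lem:moments}, \ref{lem:mass} and \ref{lem:match} give
\[
\frac1n\,\mathbb E\dim\ker Z\le\int\varphi(t^2)^2\,d\bar\mu+\eta\le\frac1{27}+3\eta .
\]
So some Koszul flattening of $T_N|_D$ has rank at least $(\frac{26}{27}-3\eta)n$. By \eqref{eq:flat} and Lemma \ref{lem:subst},
\[
\frac{\uR(T_N)}{3^N}\ge\frac19+\frac{2p+1}{p+1}\Bigl(\frac{26}{27}-3\eta\Bigr)
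\]
for all large $N$. Letting $\eta\to0$ and $p\to\infty$ gives the bound $\frac19+\frac{52}{27}=\frac{55}{27}$. \qed

\end{document}
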